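\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MN}{\mathrm{MN}}

\title{Fibered knots, mutation, and the Morse--Novikov number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Conway mutant of a fibered knot need not be fibered. We determine how far from fibered it can be: its exterior admits a circle-valued Morse function with at most two critical points, and this bound is attained. Moreover, at least one of the three mutations along any Conway sphere preserves fiberedness. All three do unless the fiber contains an essential, untwisted, unknotted annulus. In particular, every Conway mutant of a fibered strongly quasipositive knot is fibered. The bound extends to genus two mutation along incompressible surfaces and to essential tangle decompositions with any number of strands.
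\end{abstract}

\maketitle

\section{Introduction}

The \emph{Morse--Novikov number} $\MN(K)$ of a knot $K\subset S^3$ was introduced by Pajitnov, Rudolph and Weber~\cite{PRW}; compare Goda's handle number~\cite{Goda}. It is the least number of critical points of a Morse map from the exterior of $K$ to the circle which is a submersion on the boundary torus and has degree one on a meridian. It is even, and it vanishes exactly when $K$ is fibered. In this paper we determine which values it can take on the Conway mutants of fibered knots.

Mutation preserves the Alexander polynomial, but Gabai showed that it can change the genus~\cite{GabaiArb}, and it can destroy fiberedness, as one sees from his work on pretzel links~\cite{GabaiFibred}. This leaves the question of how much of a fibration survives a mutation. The known estimates for $\MN$ do not answer it. Lower bounds come from twisted Novikov homology~\cite{GodaPajitnov}, which depends on the representations of the knot group, and these are not preserved by mutation. Pajitnov's upper bound~\cite{Pajitnov} is twice the tunnel number, which is already unbounded on fibered knots. We show that there is a universal bound, and we find its best value.

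\subsection{Conway mutants}

A \emph{Conway sphere} for $K$ is a two-sphere meeting $K$ transversely in four points. Up to isotopy, it has three orientation-preserving involutions which permute these points freely. They are distinguished by the permutations they induce, and each preserves the isotopy class of every essential, non-peripheral curve. Cutting along the sphere and regluing by one of them gives a \emph{mutant} of $K$. Throughout, this word refers to the result of a single mutation.

\begin{theorem}\label{thm:Main}
If $K'$ is a mutant of a fibered knot, then $\MN(K')\leq 2$. Equality holds for some such $K'$.
\end{theorem}

One can say more about which mutations are harmless. An orientation of $K$ gives signs to the four points. One of the involutions preserves all four signs, and the other two reverse all four. We call the latter two mutations \emph{reversing}. A \emph{twisting loop} on a Seifert surface $F$ is a simple closed curve which is homotopically non-trivial in $F$, is unknotted in $S^3$, and receives the zero framing from $F$. These are the curves used for Stallings twists~\cite{Stallings}.

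\begin{theorem}\label{thm:Fibered}
Let $K$ be a fibered knot, and fix a Conway sphere for $K$. At least one of the two reversing mutations along it gives a fibered knot. If the fiber of $K$ contains no twisting loop, then all three mutations do.
\end{theorem}

\begin{cor}\label{cor:SQP}
If $K$ is fibered, and $K$ or its mirror image is strongly quasipositive, then every mutant of $K$ is fibered and has the same genus as $K$.
\end{cor}

\subsection{Other surfaces}

The inequality of Theorem~\ref{thm:Main} does not depend on the gluing map being a symmetry. Let $M$ be a compact, connected, oriented three-manifold whose boundary is a possibly empty union of tori. Call a Morse map $f\colon M\to\R/\Z$ \emph{regular} if $f|_{\partial M}$ is a submersion. For $\xi\in H^1(M;\Z)$, let $\MN(M,\xi)$ be the least number of critical points of a regular map representing $\xi$. By a \emph{fibration} we mean a regular map with no critical points.

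Suppose that a connected surface $S$ separates $M$ into $M_1$ and $M_2$, and that $\phi$ is an orientation-preserving diffeomorphism of $S$ with
\begin{equation}\label{eq:Class}
\phi^*(\xi|_S)=\epsilon\cdot\xi|_S,\qquad \epsilon=\pm1.
\end{equation}
Let $M^\phi=M_1\cup_\phi M_2$. By the Mayer--Vietoris sequence, there is a unique class $\xi^\phi\in H^1(M^\phi;\Z)$ which restricts to $\xi$ on $M_1$ and to $\epsilon\xi$ on $M_2$.

\begin{theorem}\label{thm:General}
Suppose that $\xi$ is represented by a fibration. Let $S\subset M$ be a connected, separating, properly embedded, incompressible surface with $\chi(S)<0$, such that $\xi$ is non-zero on each component of $\partial S$. Then, for every $\phi$ satisfying Equation~\eqref{eq:Class},
$$\MN(M^\phi,\xi^\phi)\leq -\chi(S).$$
\end{theorem}

For example, the hyperelliptic involution of a closed surface of genus two acts by $-1$ on first cohomology. Hence genus two mutation of a fibered knot along an incompressible surface also gives Morse--Novikov number at most two. Similarly, suppose that a fibered knot is a union of two essential $n$-string tangles. Regluing them by any braid which respects the orientations of the strands gives a link with Morse--Novikov number at most $2n-2$.

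\vskip.2cm
\noindent{\bf Further remarks.}
Our bounds concern the case where the original knot is fibered. We have not been able to decide whether $|\MN(K)-\MN(K')|$ is bounded over all pairs of mutants. The gluing construction of Section~\ref{sec:Tools} applies in that generality, but the position theorem of Roussarie and Thurston does not.

The idea of cutting and pasting fibers along surfaces transverse to a suspension flow appears in the work of Cooper, Long and Reid~\cite{CLR}. Our surfaces are separating, so they cannot be transverse to such a flow, and the critical points we introduce pay for this. The two configurations in Section~\ref{sec:Conway} consist of $bb$-tiles and $bc$-annuli, in the language of the braid foliations of Birman and Menasco~\cite{BM} and the open book foliations of Ito and Kawamuro~\cite{IK}.

\section{Tools}\label{sec:Tools}

In Subsection~\ref{subsec:Position}, we put a surface into good position with respect to a fibration. In Subsection~\ref{subsec:Gluing}, we explain how to join two circle-valued functions along a surface on which they disagree.

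\subsection{Positioning the surface}\label{subsec:Position}

Let $M=M_1\cup_S M_2$. We always co-orient $S$ from $M_1$ to $M_2$. Suppose that $f$ has no critical points on $S$, and that $g=f|_S$ is a Morse map whose restriction to $\partial S$ is a submersion. At a critical point $p$ of $g$, the derivative of $f$ in the direction of the co-orientation is non-zero. We denote its sign by $s(p)\in\{\pm1\}$.

\begin{defn}
The pair $(g,s)$ is the \emph{trace} of $f$ on $S$. We write $n_\pm(g,s)$ for the number of critical points $p$ of $g$ with $s(p)=\pm1$.
\end{defn}

The trace is also defined for a map given on only one of the two sides. We use the following case of the position theorem for taut foliations, due to Roussarie~\cite{Roussarie} and Thurston~\cite{Thurston}; see also~\cite[Section~9.5]{CC} and~\cite{GabaiFlows}.

\begin{theorem}[Roussarie, Thurston]\label{thm:RT}
Let $f\colon M\to\R/\Z$ be a fibration. Let $S$ be a connected, oriented, properly embedded, incompressible and boundary-incompressible surface with $\chi(S)<0$. Suppose that $\partial S$ is transverse to the fibers, and that $S$ is not isotopic to a component of a fiber. Then $S$ can be isotoped, keeping $\partial S$ transverse to the fibers, so that every critical point of $f|_S$ is a non-degenerate saddle.
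\end{theorem}

\begin{lemma}\label{lemma:Position}
Under the hypotheses of Theorem~\ref{thm:General}, let $f$ be a fibration representing $\xi$. After an isotopy of $S$, the trace $(g,s)$ of $f$ has only saddles, these have distinct values, and
$$n_+(g,s)=n_-(g,s)=-\chi(S)/2.$$
\end{lemma}

\begin{proof}
Since $\xi$ is non-zero on each component of $\partial S$, these curves can be made transverse to the fibers. The fibers are not spheres, because $S^2\times S^1$ contains no incompressible surface with negative Euler characteristic. So $M$ is irreducible. As $\partial M$ consists of tori and $S$ is not an annulus, $S$ is boundary-incompressible. It is not isotopic to a component of a fiber, since it separates. Thus Theorem~\ref{thm:RT} applies, and a small perturbation makes the critical values distinct. There are $-\chi(S)$ saddles, by the Poincar\'e--Hopf theorem.

To compare the signs, consider the Euler characteristic of $f^{-1}(\theta)\cap M_1$. Near a saddle $p$ there are coordinates in which
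$$M_1=\{t\leq 0\},\qquad f=f(p)+x^2-y^2+s(p)\,t.$$
The part of the level $f(p)+c$ lying in $M_1$ projects onto the region $\{s(p)(x^2-y^2-c)\geq0\}$. As $c$ increases through zero, a band is cut if $s(p)=1$, and a band is attached if $s(p)=-1$. So the Euler characteristic changes by $s(p)$. Its total change as $\theta$ goes once around the circle is zero, and hence $n_+=n_-$.
\end{proof}

\subsection{Gluing circle-valued functions}\label{subsec:Gluing}

The difference between two homotopic circle-valued functions has a real lift, and this lift can be made positive by adding an integer. The two functions can therefore be joined by a strictly increasing family, which has no critical points. The only cost lies in making the given maps increase across $S$.

\begin{prop}\label{prop:Gluing}
Let $N=M_1\cup_S M_2$. For $i=1,2$, let $f_i\colon M_i\to\R/\Z$ be a Morse map with $m_i$ critical points, none of them on $S$, whose restriction to $M_i\cap\partial N$ is a submersion. Suppose that the traces $(g_i,s_i)$ are defined, and that $g_1$ is homotopic to $g_2$.
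\begin{enumerate}
\item There is a regular map on $N$, homotopic to $f_i$ on $M_i$, with
$$m_1+m_2+n_-(g_1,s_1)+n_-(g_2,s_2)$$
critical points.
\item If $(g_1,s_1)=(g_2,s_2)$, then there is such a map with $m_1+m_2$ critical points.
\end{enumerate}
\end{prop}

\begin{proof}
Extend each $f_i$ slightly across $S$. For each $i$, choose a vector field which is positively transverse to $S$ and tangent to $\partial N$, and along which $f_i$ has derivative $s_i(p)$ near each critical point $p$ of $g_i$. Its flow gives collar coordinates $(x,t)\in S\times[-\delta_0,\delta_0]$ in which
\begin{equation}\label{eq:Collar}
f_i(x,t)=g_i(x)+s_i(p)\,t
\end{equation}
for $x$ in a neighborhood $U_p$ of $p$. The diffeomorphism type of $N$ does not depend on the collars used to glue it. Fix a smooth function $\beta\colon[0,1]\to[0,1]$ which equals $0$ near $0$, equals $1$ near $1$, and has positive derivative wherever $0<\beta<1$.

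For the first statement, extend $f_1|_{M_1}$ over $S\times[0,\delta]$ by
$$F_1(x,t)=g_1(x)+\int_0^t\Big[\big(1-\beta(\tau/\delta)\big)\,\partial_tf_1(x,\tau)+\beta(\tau/\delta)\Big]\,d\tau.$$
This agrees with $f_1$ near $t=0$. As $\delta\to0$, the maps $F_1(\cdot,t)$ tend to $g_1$ in the $C^1$ topology, uniformly in $t$. So for small $\delta$, the map $F_1$ is a submersion on $\partial S\times[0,\delta]$, and it has no critical points outside the sets $U_p\times[0,\delta]$.

On $U_p\times[0,\delta]$, Equation~\eqref{eq:Collar} gives $F_1(x,t)=g_1(x)+k(t)$, where
$$k'(t)=\begin{cases}1&\text{if $s_1(p)=1$,}\\ 2\beta(t/\delta)-1&\text{if $s_1(p)=-1$.}\end{cases}$$
In the first case there is no critical point. In the second there is exactly one, and it is non-degenerate. We have therefore added $n_-(g_1,s_1)$ critical points. Near $t=\delta$, we have $F_1(x,t)=\widehat g_1(x)+(t-\delta)$, for a map $\widehat g_1$ homotopic to $g_1$.

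In the same way, extend $f_2|_{M_2}$ backwards over $S\times[-\delta,0]$, using $\beta(-\tau/\delta)$ in the integral. This adds $n_-(g_2,s_2)$ critical points. Near $t=-\delta$, the extension has the form $\widehat g_2(x)+(t+\delta)$, with $\widehat g_2$ homotopic to $g_2$.

Now $\widehat g_2-\widehat g_1$ is null-homotopic, so it lifts to a function $h\colon S\to\R$. After adding an integer, we may assume that $h>1$ everywhere. Between the two extended pieces insert $S\times[0,1]$, with the map
$$G(x,t)=\widehat g_1(x)+t+\beta(t)\big(h(x)-1\big)\pmod{\Z}.$$
This equals $\widehat g_1(x)+t$ near $t=0$ and $\widehat g_2(x)+(t-1)$ near $t=1$, so the pieces fit together smoothly. Moreover,
$$\partial_tG=1+\beta'(t)\big(h(x)-1\big)>0.$$
Thus neither $G$ nor its restriction to $\partial S\times[0,1]$ has a critical point. This proves the first statement.

For the second, write $(g,s)$ for the common trace, and identify the two collars. There $f_2-f_1$ has a real lift $d$ which vanishes at $t=0$. By Equation~\eqref{eq:Collar}, after shrinking the $U_p$, it also vanishes over each $U_p$. On $S\times[0,\delta]$, use the map $f_1+\beta(t/\delta)\,d$. Over $U_p$ its $t$-derivative is $s(p)\neq0$. Its derivative along $S$ differs from $dg$ by $O(\delta)$. For small $\delta$, it therefore has no critical points and is a submersion on $\partial S\times[0,\delta]$.
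\end{proof}

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:General}.}
Position $S$ as in Lemma~\ref{lemma:Position}. On $M^\phi$, take $f_1=f|_{M_1}$ and $f_2=\epsilon f|_{M_2}$. In the coordinates on $S$ coming from $M_1$, their traces are $(g,s)$ and $(\epsilon\,g\circ\phi,\ \epsilon\,s\circ\phi)$. The two maps on $S$ are homotopic by Equation~\eqref{eq:Class}. For either value of $\epsilon$, each trace has $-\chi(S)/2$ negative critical points. The first part of Proposition~\ref{prop:Gluing} now gives a regular map representing $\xi^\phi$ with $-\chi(S)$ critical points.
\qed

\section{Conway spheres in fibered knots}\label{sec:Conway}

Let $M$ be the exterior of a fibered knot $K$, with fibration $f$. Let $S\subset M$ be the four-holed sphere coming from a Conway sphere.

\begin{lemma}\label{lemma:Compressible}
If $S$ is compressible, then all three mutants are fibered.
\end{lemma}

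\begin{proof}
A meridian of $K$ is non-trivial in $M$, so the boundary of a compressing disk separates the four boundary circles into two pairs. The disk therefore separates the two arcs of one of the tangles. That tangle is a rational tangle with local knots $J_1$ and $J_2$, possibly trivial, tied in its arcs. Hence $K=K_0\#J_1\#J_2$.

Each of the three involutions extends over a rational tangle. So every mutant is a connected sum of the same three knots, some of them possibly reversed. A connected sum is fibered if and only if its summands are, and the lemma follows.
\end{proof}

Assume from now on that $S$ is incompressible, and position it as in Lemma~\ref{lemma:Position}. The trace $(g,s)$ has exactly two critical points, which are saddles of opposite signs. The map $g$ is a diffeomorphism on each circle of $\partial S$. With respect to the boundary orientation, it has degree $+1$ on two of these circles and degree $-1$ on the other two. We call the circles positive and negative accordingly. Each regular level of $g$ consists of two arcs, each joining a positive circle to a negative one, and possibly some closed curves.

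\begin{lemma}\label{lemma:Symmetry}
Let $\sigma$ be an orientation-preserving diffeomorphism of $S$ satisfying one of the following conditions:
\begin{itemize}
\item $g\circ\sigma=g$, and $\sigma$ fixes both saddles;
\item $g\circ\sigma=\theta-g$ for a constant $\theta$, and $\sigma$ exchanges the saddles.
\end{itemize}
Then $\xi^\sigma$ is represented by a fibration of $M^\sigma$, where $\xi=[f]$.
\end{lemma}

\begin{proof}
Use $f$ on $M_1$. On $M_2$, use $f$ in the first case and $\theta-f$ in the second. The trace from $M_2$ is then $(g\circ\sigma,\ s\circ\sigma)$ or $(\theta-g\circ\sigma,\ -s\circ\sigma)$, respectively. Both are equal to $(g,s)$; in the second case this is because the saddles have opposite signs. Now apply the second part of Proposition~\ref{prop:Gluing}.
\end{proof}

We shall construct such diffeomorphisms in the usual way. One uses the Morse lemma near the saddles, extends along the singular level curves, and then extends over the remaining strips and annuli by following gradient flows. Isotopies of $S$ are allowed to rotate its boundary circles, since this does not change the reglued knot.

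\begin{prop}\label{prop:NoCircles}
If no regular level of $g$ contains a closed curve, then all three mutants are fibered.
\end{prop}

\begin{proof}
After composing $f$ with a diffeomorphism of the circle, we may assume that the critical values of $g$ are $0$ and $1/2$. Cut $S$ along the levels $\pm1/4$. Each half is obtained from two strips by attaching one band. Since $S$ is orientable, a band with both feet on the same strip would create a closed level curve. So the band joins the two strips, and each half is an octagon containing one saddle. Four sides of the octagon are level arcs, and the other four lie one on each circle of $\partial S$.

Such an octagon is unique up to orientation- and level-preserving diffeomorphism, and it has a rotation exchanging its two lower arcs. The gluing of the two octagons along one level determines which arcs are glued along the other, because each boundary circle must close up after one turn. Thus $(S,g)$ is unique up to orientation-preserving diffeomorphism.

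We may therefore use the following model. Fix $0<\eta<1$, and put
$$w(z)=\frac{z^2-1}{z^2+1},\qquad S=\{z\in\C\cup\{\infty\}:\eta\leq|w(z)|\leq\eta^{-1}\},\qquad g=\frac{\arg w}{2\pi}.$$
The boundary circles surround $\pm1$ and $\pm i$, and the saddles are $0$ and $\infty$. There are no closed regular level curves, since $|w|$ is strictly monotone along each regular level curve.

The three mutations are given by $z\mapsto-z$ and $z\mapsto\pm i/z$. The first preserves $w$ and fixes both saddles. The other two take $w$ to $-1/w$, and hence $g$ to $1/2-g$, and they exchange the saddles. Lemma~\ref{lemma:Symmetry} applies to all three.
\end{proof}

\begin{prop}\label{prop:Circles}
If some regular level of $g$ contains a closed curve, then this curve is a twisting loop on a fiber of $K$, and one of the reversing mutations gives a fibered knot.
\end{prop}

\begin{proof}
Let $c$ be such a curve. It bounds no disk in $S$, since $g$ has no local extrema. Also, $g$ has degree zero on $c$. So each side of $c$ contains one positive and one negative boundary circle. In particular, any two closed regular level curves are parallel.

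As $S$ is incompressible, $c$ is non-trivial in $\pi_1(M)$, and therefore in the fiber $F$ containing it. It lies on the Conway sphere, so it is unknotted and receives the zero framing from that sphere. The sphere is transverse to $F$ along $c$, so the two surfaces induce the same framing. Thus $c$ is a twisting loop.

Let $A$ be the maximal open annulus containing $c$ which is swept out by closed, non-singular level curves. On $A$, the map $g$ lifts to a real function, whose range is an interval $(a,b)$. This interval is bounded, since $S$ is compact and so each level of $g$ has finitely many components. Each end of $A$ limits on a singular level curve. The two ends lie on opposite sides of $c$, so they involve different saddles. Replace $c$ by the curve in $A$ at height $(a+b)/2$. It cuts $S$ into two pairs of pants $P_a$ and $P_b$, containing the saddles at heights $a$ and $b$ respectively.

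We claim that $(P_a,g-a)$ and $(P_b,b-g)$ are related by an orientation-preserving diffeomorphism. The singular level curve in $P_a$ is a graph with one four-valent vertex, and it contains a loop. It is not a figure eight, for then three closed level curves would bound a pair of pants in $S$, whereas they must be parallel. So it consists of one loop and two edges running to $\partial S$. The loop joins the two prongs bounding one of the two ascending sectors at the saddle. These sectors are exchanged by a rotation, so an oriented neighborhood of this graph, with its function, is uniquely determined.

The rest of $P_a$ consists of an annulus rising to $c$, at height $(b-a)/2$, and of one strip of level arcs going around the remainder of the circle. There are no further closed level curves in $P_a$, since the annulus swept out by any such curve would have to reach both saddles. The same description applies to $(P_b,b-g)$, and the claim follows.

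Use this diffeomorphism and its inverse, matched along $c$ by a level-preserving adjustment in a collar. The result is an orientation-preserving diffeomorphism $\sigma$ of $S$ which exchanges $P_a$ and $P_b$, and satisfies
$$g\circ\sigma=a+b-g.$$
It exchanges the positive boundary circle of each pair of pants with the negative boundary circle of the other. Let $\rho$ be the mutation involution which induces this permutation; it is reversing.

The map $\rho^{-1}\sigma$ preserves every boundary circle and the isotopy class of $c$. It is therefore isotopic to a power of the Dehn twist about $c$. That twist can be realized inside $A$ by rotating the level curves, and then it preserves $g$. After composing $\sigma$ with a power of it, we may assume that $\sigma$ is isotopic to $\rho$. Lemma~\ref{lemma:Symmetry} completes the proof.
\end{proof}

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:Fibered}.}
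Combine Lemma~\ref{lemma:Compressible} with Propositions~\ref{prop:NoCircles} and~\ref{prop:Circles}.
\qed

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:SQP}.}
Taking the mirror image if necessary, assume that $K$ is strongly quasipositive. By Bennequin's inequality~\cite{Bennequin}, a quasipositive surface has maximal Euler characteristic among Seifert surfaces for its boundary. Since a minimal genus Seifert surface of a fibered knot is isotopic to the fiber, the fiber of $K$ is quasipositive.

Rudolph proved that a $\pi_1$-injective subsurface of a quasipositive surface is quasipositive~\cite{Rudolph}. An annular neighborhood of a twisting loop is not quasipositive, since its boundary also bounds two disjoint disks. Hence the fiber contains no twisting loop, and every mutant is fibered by Theorem~\ref{thm:Fibered}. The genus of a fibered knot is determined by its Alexander polynomial, which is unchanged by mutation.
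\qed

\section{Sharpness}\label{sec:Sharp}

\noindent{\bf Proof of Theorem~\ref{thm:Main}.}
If the four-holed sphere $S$ is compressible, use Lemma~\ref{lemma:Compressible}. Otherwise, note that a class in $H^1(S;\Z)$ is determined by its values on the boundary circles. Each mutation involution preserves or reverses all four signs, so it satisfies Equation~\eqref{eq:Class}. Theorem~\ref{thm:General} gives $\MN(K')\leq-\chi(S)=2$.

For equality, consider the knots $11n_{73}$ and $11n_{74}$. Up to mirror image, they form a mutation class with two elements~\cite{DeWitLinks,GLTZ}. Both have Alexander polynomial $t^2-2t+3-2t^{-1}+t^{-2}$. The knot $11n_{74}$ is fibered, whereas $11n_{73}$ has genus three and so is not~\cite{FriedlKim,KnotInfo}. Since the Morse--Novikov number is even, $\MN(11n_{73})=2$.
\qed
\vskip.2cm

The same pair shows that the hypothesis on twisting loops cannot be removed from the last statement of Theorem~\ref{thm:Fibered}. It also shows that Theorem~\ref{thm:Main} must be restricted to a single mutation. Indeed, Baker proved that $\MN$ is additive under connected sum~\cite{Baker}. The connected sum of $k$ copies of $11n_{74}$ is fibered, and $k$ mutations turn it into a knot with Morse--Novikov number $2k$.

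\begin{thebibliography}{99}

\bibitem{Baker} K.~L. Baker, \emph{The Morse--Novikov number of knots under connected sum and cabling}, J. Topol. \textbf{14} (2021).

\bibitem{Bennequin} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983).

\bibitem{BM} J.~S. Birman and W.~W. Menasco, \emph{Studying links via closed braids I: A finiteness theorem}, Pacific J. Math. \textbf{154} (1992).

\bibitem{CC} A.~Candel and L.~Conlon, \emph{Foliations II}, Graduate Studies in Mathematics 60, Amer. Math. Soc., 2003.

\bibitem{CLR} D.~Cooper, D.~D. Long and A.~W. Reid, \emph{Bundles and finite foliations}, Invent. Math. \textbf{118} (1994).

\bibitem{DeWitLinks} D.~De Wit and J.~Links, \emph{Where the Links--Gould invariant first fails to distinguish nonmutant prime knots}, J. Knot Theory Ramifications \textbf{16} (2007).

\bibitem{FriedlKim} S.~Friedl and T.~Kim, \emph{The Thurston norm, fibered manifolds and twisted Alexander polynomials}, Topology \textbf{45} (2006).

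\bibitem{GabaiArb} D.~Gabai, \emph{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\bibitem{GabaiFibred} D.~Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986).

\bibitem{GabaiFlows} D.~Gabai, \emph{Combinatorial volume preserving flows and taut foliations}, Comment. Math. Helv. \textbf{75} (2000).

\bibitem{GLTZ} S.~Garoufalidis, S.~Y. Li, D.~Tubbenhauer and V.~L. Zhang, \emph{Table of mutant knots with at most 16 crossings}, arXiv:2611.40636.

\bibitem{Goda} H.~Goda, \emph{On handle number of Seifert surfaces in $S^3$}, Osaka J. Math. \textbf{30} (1993).

\bibitem{GodaPajitnov} H.~Goda and A.~Pajitnov, \emph{Twisted Novikov homology and circle-valued Morse theory for knots and links}, Osaka J. Math. \textbf{42} (2005).

\bibitem{IK} T.~Ito and K.~Kawamuro, \emph{Open book foliation}, Geom. Topol. \textbf{18} (2014).

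\bibitem{KnotInfo} C.~Livingston and A.~H. Moore, \emph{KnotInfo: Table of knot invariants}, online database.

\bibitem{Pajitnov} A.~Pajitnov, \emph{On the tunnel number and the Morse--Novikov number of knots}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{PRW} A.~Pajitnov, L.~Rudolph and C.~Weber, \emph{Morse--Novikov number for knots and links}, St. Petersburg Math. J. \textbf{13} (2002).

\bibitem{Roussarie} R.~Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974).

\bibitem{Rudolph} L.~Rudolph, \emph{Constructions of quasipositive knots and links III: A characterization of quasipositive Seifert surfaces}, Topology \textbf{31} (1992).

\bibitem{Stallings} J.~R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978.

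\bibitem{Thurston} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\end{thebibliography}

\end{document}
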